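\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Lipschitz $p$-harmonic functions on spaces of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions with bounded gradient of the $p$-Laplace equation, $1<p<\infty$. In the presence of symmetry, we prove that every non-compact Riemannian manifold or infinite graph with a cocompact group of automorphisms carries a non-constant Lipschitz $p$-harmonic function. This applies to all infinite Cayley graphs, for which the result was known when $p=2$. In the absence of symmetry, we prove that every sequence of manifolds or graphs of uniformly bounded geometry, with diameters tending to infinity, has a pointed limit carrying such a function. This appears to be new even for harmonic functions, and it yields a theorem of Myers type.
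\end{abstract}
\maketitle

\section{Introduction}
Every infinite finitely generated group carries a non-constant Lipschitz harmonic function. This fact is one of the two analytic ingredients of Kleiner's proof of Gromov's theorem on groups of polynomial growth \cite{Kl10}. It follows from the existence of equivariant harmonic maps into Hilbert spaces, due to Mok \cite{Mok95} and to Korevaar and Schoen \cite{KS97}. In \cite{ST10}, Shalom and Tao gave an elementary proof, with separate arguments for amenable and non-amenable groups.

Trofimov \cite{Tr98} constructed non-constant harmonic functions on all infinite vertex-transitive graphs, with a weaker control of their growth (see also \cite{To16}). Recently, Amir, Blachar, Gerasimova and Kozma \cite{ABGK23} proved that on these graphs too the function can be chosen Lipschitz.

Much less is known for the nonlinear equation
\begin{equation}\label{eq: p}
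\Delta_p u:=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)=0,\qquad 1<p<\infty .
\end{equation}
If a closed manifold has positive first Betti number, one gets a Lipschitz solution on its universal cover by minimizing the $p$-energy in a cohomology class. Bounded solutions, which are automatically Lipschitz in bounded geometry, exist on a large class of Gromov hyperbolic spaces \cite{HLV07} and on graphs whose $p$-harmonic boundary has more than one point \cite{Pu10}. These results leave out groups such as $SL_3(\Z)$. When $p=2$, non-amenability alone produces bounded solutions \cite{LS84}, but that argument rests on linearity. As far as we know, for every $p\neq2$ it has remained open whether each infinite Cayley graph carries a non-constant Lipschitz solution of (\ref{eq: p}).

\medskip

We answer this question in the affirmative, by way of a statement in which no group appears. Throughout the paper, $p\in(1,\infty)$ is fixed and $\Xc$ denotes one of the following two classes.

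\medskip

\noindent (M) The complete connected Riemannian $n$-manifolds without boundary whose injectivity radius is at least $i_0$ and whose curvature satisfies $|\nabla^j\mathrm{Rm}|\leq K_j$ for all $j\geq0$. Here $n$, $i_0>0$ and the $K_j$ are fixed.

\medskip

\noindent (G) The connected simple graphs, with at least one edge, whose degrees are at most $N$ and whose edges carry weights $c_{xy}=c_{yx}\in[1/N,N]$. Here $N$ is fixed, and (\ref{eq: p}) means that at every vertex $x$
\begin{equation}\label{eq: p graph}
\sum_{y\sim x}c_{xy}\,|u(y)-u(x)|^{p-2}\big(u(y)-u(x)\big)=0 .
\end{equation}

We now state our results. Infinite diameters are allowed in all of them.

\medskip

\noindent{\bf Theorem A.} {\it Let $(X_k)$ be a sequence in $\Xc$ with $\diam X_k\to\infty$. After passing to a subsequence, there are points $y_k\in X_k$ such that $(X_k,y_k)$ converges to a pointed space $(Y,y)$ which carries a $p$-harmonic function $u:Y\to\R$ with
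$$
\sup_Y|\nabla u|=|\nabla u|(y)=1 .
$$}

\noindent{\bf Theorem B.} {\it Let $X$ be a non-compact complete connected Riemannian manifold, or an infinite connected locally finite weighted graph. Assume that a group of automorphisms acts cocompactly on $X$. Then, for every $p\in(1,\infty)$, $X$ carries a non-constant Lipschitz $p$-harmonic function.}

\medskip

\noindent{\bf Remark.} Theorem B covers infinite Cayley graphs, infinite normal coverings of closed manifolds and non-compact homogeneous Riemannian manifolds. The group need not be discrete or unimodular. For $p=2$ and vertex-transitive graphs we obtain a new proof of the theorem of \cite{ABGK23}.

\medskip

Theorem A also has a finite form, which involves no limit space.

\medskip

\noindent{\bf Corollary C.} {\it For all $R\geq1$ and $\theta\in(0,1)$ there is $D=D(\Xc,p,R,\theta)$ with the following property. If $X\in\Xc$ and $\diam X\geq D$, then every ball of radius $D$ in $X$ contains a point $y$ such that some $p$-harmonic function $h$ on $B(y,R)$ satisfies
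$$
|\nabla h|(y)>\theta\sup_{B(y,R)}|\nabla h| .
$$}

\noindent{\bf Remark.} Thus, if the gradient of every local solution drops by a fixed factor at the center of each ball of radius $R$, then $X$ is compact and $\diam X<D$. For $p=2$, such a drop follows from a positive lower bound on the Ricci curvature, by Bochner's formula. Corollary C is therefore a theorem of Myers type. Ollivier \cite{Ol09} proved a diameter bound when a Markov operator strictly contracts Lipschitz norms. His bound holds for arbitrary Markov chains, whereas its elliptic counterpart already fails for the biased walk on $\Z$ (Example \ref{ex: sharp}).

\medskip

\noindent{\bf Corollary D.} {\it Let $F$ be a non-compact leaf of a smooth foliation of a closed Riemannian manifold. Then the holonomy covering of some leaf in the closure of $F$ carries a non-constant Lipschitz $p$-harmonic function.}

\medskip

The proof of Theorem A takes place around a long minimizing geodesic. We solve $-\Delta_pw=f$, where $|f|\leq1$ and $f=1$ on a tube about this geodesic. If $\sup|\nabla w|$ is large, then $w/\sup|\nabla w|$ is almost $p$-harmonic, and we pass to a limit as Shalom and Tao do for amenable groups \cite{ST10}. Otherwise the tube satisfies a uniform Poincar\'e inequality. The main new step concerns this second case. We show that the solution of a Dirichlet problem in the tube follows its boundary values along the axis, so that its gradient there is only polynomially small in the width of the tube. A polynomial loss is harmless when a point is selected with a slowly decaying exponential weight.

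\section{Preliminaries}
In this section we fix the notation and recall some standard facts. The letter $C$ denotes positive constants depending only on $\Xc$ and $p$.

\subsection{Spaces of bounded geometry}
We regard a graph as a geodesic space in which the edge $xy$ is a unit interval with the measure $c_{xy}\,dt$. Sobolev functions are continuous at the vertices, and $\nabla$ is the derivative along the edges. The $C^1$ and $C^{1,\alpha}$ norms are taken on each closed edge separately. At a vertex, $|\nabla u|$ is the largest modulus of the one-sided derivatives. With these conventions the two classes can be treated together.

We write $|E|$ for the measure of a set $E$, and $\|\cdot\|_p$ for the $L^p$ norm. By the Bishop--Gromov inequality, or by the bound on the degrees,
\begin{equation}\label{eq: volume}
|B(x,r)|\leq e^{Cr},\qquad x\in X\in\Xc,\ r\geq1 .
\end{equation}

\begin{definition}
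In the class (M), we say that $(X_k,y_k)$ converges to $(Y,y)$ if there are open sets exhausting $Y$, and embeddings of these sets into $X_k$ sending $y$ to $y_k$, such that the pulled back metrics converge smoothly on compact sets. In the class (G), we require the embeddings to be graph isomorphisms between balls of radii tending to infinity, the weights to converge, and the preimages of $y_k$ to tend to $y$.
\end{definition}

Every sequence of pointed spaces in $\Xc$ has a subsequence converging to a pointed space in $\Xc$, and limits are unique up to isomorphism. For manifolds this is the Cheeger--Gromov compactness theorem (see \cite[Chapter 11]{Pe16}). For graphs it is a diagonal argument.

\subsection{The $p$-Laplace equation}
\begin{definition}
Let $U\subset X$ be open and $f\in L^\infty(U)$. A function $u\in W^{1,p}_{\rm loc}(U)$ solves $-\Delta_pu=f$ if
$$
\int|\nabla u|^{p-2}\langle\nabla u,\nabla\varphi\rangle=\int f\varphi
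$$
for every Lipschitz function $\varphi$ with compact support in $U$. It is $p$-harmonic if $f=0$.
\end{definition}

On a graph, the $p$-harmonic functions are exactly the functions which are affine on the edges and satisfy (\ref{eq: p graph}).

\begin{prop}\label{prop: regularity}
There is $\alpha\in(0,1)$, depending only on $\Xc$ and $p$, such that if $-\Delta_pu=f$ in $B(x,1)\subset X\in\Xc$ and $|f|\leq M$, then
\begin{align}
\|u\|_{C^{1,\alpha}(B(x,1/2))}&\leq C\big(\|u\|_{L^p(B(x,1))}+M^{1/(p-1)}\big),\label{eq: reg 1}\\
\sup_{B(x,1/2)}|\nabla u|&\leq C\big(\|\nabla u\|_{L^p(B(x,1))}+M^{1/(p-1)}\big).\label{eq: reg 2}
\end{align}
\end{prop}

On manifolds, (\ref{eq: reg 1}) is Serrin's local bound \cite{Se64} followed by the $C^{1,\alpha}$ estimate of DiBenedetto \cite{DB83} and Tolksdorf \cite{Tol84}. These are applied in coordinate balls of a fixed size, after dividing $u$ by the quantity in brackets. Subtracting the mean value of $u$ in each coordinate ball and using the Poincar\'e inequality gives (\ref{eq: reg 2}). On graphs both estimates are elementary, since $|u'|^{p-2}u'$ is $M$-Lipschitz on each edge.

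The direct method, strict convexity and truncation solve the Dirichlet problem in the usual way (see \cite{HKM93}).

\begin{prop}\label{prop: Dirichlet}
Let $\Omega\subset X$ be a bounded open set with $\overline\Omega\neq X$, and let $g$ be Lipschitz on $\overline\Omega$. There is a unique $p$-harmonic function $u$ in $\Omega$ with $u-g\in W_0^{1,p}(\Omega)$. It minimizes $\int_\Omega|\nabla u|^p$ among functions with these boundary values, and $\inf g\leq u\leq\sup g$.
\end{prop}

The next lemma describes the approximate solutions that we have to find.

\begin{lemma}\label{lem: limit}
Let $y_k\in X_k\in\Xc$, $r_k\to\infty$ and $\epsilon_k\to0$. Assume that $-\Delta_pu_k=f_k$ in $B(y_k,r_k)$, that $|\nabla u_k|(y_k)\to1$, and that on this ball
$$
|f_k|\leq\epsilon_k,\qquad|\nabla u_k|(x)\leq e^{\epsilon_kd(x,y_k)} .
$$
Then a subsequence of $(X_k,y_k)$ converges to a space $(Y,y)$ which carries a $p$-harmonic function $u$ with $\sup_Y|\nabla u|=|\nabla u|(y)=1$.
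\end{lemma}

\begin{proof}
We may assume that $u_k(y_k)=0$ and that $(X_k,y_k)$ converges to $(Y,y)$. We view $u_k$ as a function on a large subset of $Y$. The gradient bound shows that the $u_k$ are locally uniformly bounded. By (\ref{eq: reg 1}) and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1_{\rm loc}$ to a function $u$ on $Y$. This convergence allows us to pass to the limit in the weak formulation, so $u$ is $p$-harmonic. It also gives $|\nabla u|\leq1$ and $|\nabla u|(y)=1$. For the last equality on a graph, we first pass to a subsequence along which $|\nabla u_k|(y_k)$ is realized on the same closed edge.
\end{proof}

\section{Bounded gradient vs. Poincar\'e inequality}
In this section $X\in\Xc$, and $\Omega,\Omega'\subset X$ are disjoint non-empty bounded open sets with $|\Omega|\leq|\Omega'|$. We set
\begin{equation}\label{eq: f}
f:=\mathbf 1_\Omega-\frac{|\Omega|}{|\Omega'|}\,\mathbf 1_{\Omega'} .
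\end{equation}
Then $|f|\leq1$ and $\int_Xf=0$.

\begin{lemma}\label{lem: Poisson}
There is a solution $w$ of $-\Delta_pw=f$ on the whole of $X$ with $\sup_X|\nabla w|<\infty$.
\end{lemma}

\begin{proof}
Let $E$ be the space of functions $w\in W^{1,p}_{\rm loc}(X)$ with $\nabla w\in L^p(X)$, taken modulo constants and normed by $\|\nabla w\|_p$. It is a reflexive Banach space. Choose a bounded connected open set $U\supset\Omega\cup\Omega'$ with smooth boundary, or $U=X$ if $X$ is compact. Let $w_U$ be the mean value of $w$ on $U$. Since $f$ has integral zero, the Poincar\'e inequality on $U$ gives a constant $A$, depending on $U$, such that
$$
\Big|\int fw\Big|=\Big|\int_Uf\,(w-w_U)\Big|\leq A\,\|\nabla w\|_p .
$$
Hence the functional $\frac1p\int|\nabla w|^p-\int fw$ is well defined, continuous, convex and coercive on $E$. A minimizer solves the equation, and (\ref{eq: reg 2}) yields
$$
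\sup_X|\nabla w|\leq C(\|\nabla w\|_p+1)<\infty .\qedhere
$$
\end{proof}

A bounded vector field with positive divergence forces a linear isoperimetric inequality. This is the easy half of a characterization of non-amenability due to Block and Weinberger \cite{BW92}. We use it in the following form.

\begin{lemma}\label{lem: Poincare}
Let $w$ be as in Lemma \ref{lem: Poisson}, and assume that $|\nabla w|\leq G$. Then
$$
\|v\|_p\leq p\,G^{p-1}\|\nabla v\|_p,\qquad\forall v\in W^{1,p}_0(\Omega).
$$
\end{lemma}

\begin{proof}
By density we may assume that $v$ is Lipschitz with compact support in $\Omega$. Since $f=1$ on $\Omega$, the test function $|v|^p$ gives
$$
\int|v|^p=\int|\nabla w|^{p-2}\langle\nabla w,\nabla|v|^p\rangle\leq p\,G^{p-1}\int|v|^{p-1}|\nabla v| .
$$
H\"older's inequality concludes the proof.
\end{proof}

\section{The Dirichlet problem in a tube}
In this section we treat tubes which satisfy a Poincar\'e inequality. We place the boundary far from a geodesic, in such a way that the solution is forced to be non-trivial on the geodesic itself. A similar device is familiar from Plateau problems in aspherical manifolds (see \cite{CL24}).

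\begin{definition}
Let $L\geq3$ be an integer and put $T=L^2$. An $L$-tube in $X$ is a set
$$
\Omega=\{x\in X\ :\ d(x,\sigma([-2T,2T]))<L\}
$$
with $\overline\Omega\neq X$, where $\sigma:[-2T,2T]\to X$ is a minimizing geodesic of unit speed. We call $\sigma$ its axis.
\end{definition}

An $L$-tube is covered by $4T+1$ balls of radius $L+1$. By (\ref{eq: volume}),
\begin{equation}\label{eq: tube volume}
|\Omega|\leq e^{CL}.
\end{equation}
We compare this bound with a decay of order $e^{-aL^2}$ along the axis, obtained by Agmon's method of exponential weights \cite{Ag82}.

\begin{prop}\label{prop: tube}
For every $P>0$ there is $L_0=L_0(\Xc,p,P)$ with the following property. Let $L\geq L_0$, and let $\Omega$ be an $L$-tube in $X\in\Xc$ such that
\begin{equation}\label{eq: Poincare}
\|v\|_p\leq P\,\|\nabla v\|_p,\qquad\forall v\in W_0^{1,p}(\Omega).
\end{equation}
Then there are a $p$-harmonic function $u:\Omega\to[0,1]$ and a point $x_0$ on the axis such that
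$$
|\nabla u|(x_0)\geq\frac1{4L^2}.
$$
\end{prop}

\begin{proof}
Put $t(x):=d(x,\sigma(-2T))-2T$. This function is $1$-Lipschitz, and $t(\sigma(s))=s$ because $\sigma$ is minimizing. Let
$$
g:=\min\{1,\max\{0,t\}\},
$$
and let $u:\Omega\to[0,1]$ be the $p$-harmonic function with $u-g\in W_0^{1,p}(\Omega)$ given by Proposition \ref{prop: Dirichlet}. We shall show that $u$ is close to $0$ at $\sigma(-T)$ and close to $1$ at $\sigma(T)$. To treat both points at once, let $(v,\gamma,\tau,z)$ denote either of the quadruples
$$
\big(u,\ g,\ -t,\ \sigma(-T)\big),\qquad\big(1-u,\ 1-g,\ t-1,\ \sigma(T)\big).
$$
In both cases $v$ is $p$-harmonic, $0\leq v\leq1$ and $v-\gamma\in W_0^{1,p}(\Omega)$. Moreover $\tau$ is $1$-Lipschitz, $\gamma=0$ on $\{\tau>0\}$, and $\tau\geq T-2$ on the ball $B(z,1)$, which is contained in $\Omega$.

\medskip

\noindent{\bf Step 1: A weighted estimate.} Set
$$
a:=\frac1{2(p+1)P},\qquad\eta:=e^{a\max\{\tau,0\}}-1 .
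$$
The function $\eta$ is non-negative, bounded and Lipschitz on $\Omega$, and $|\nabla\eta|\leq a(\eta+1)$ almost everywhere. Since $\eta\gamma=0$, the functions $\eta v=\eta(v-\gamma)$ and $\eta^pv=\eta^p(v-\gamma)$ belong to $W_0^{1,p}(\Omega)$. Testing the equation with $\eta^pv$ gives
$$
\int_\Omega\eta^p|\nabla v|^p\leq p\int_\Omega\eta^{p-1}|\nabla v|^{p-1}\,v\,|\nabla\eta| .
$$
By H\"older's inequality, $\|\eta\nabla v\|_p\leq p\,\|v\nabla\eta\|_p$. We now apply (\ref{eq: Poincare}) to $\eta v$ and obtain
$$
\|\eta v\|_p\leq P\big(\|\eta\nabla v\|_p+\|v\nabla\eta\|_p\big)\leq(p+1)P\,\|v\nabla\eta\|_p\leq\tfrac12\big(\|\eta v\|_p+\|v\|_p\big).
$$
Therefore
\begin{equation}\label{eq: Agmon}
\|\eta v\|_p\leq\|v\|_p\leq|\Omega|^{1/p}.
\end{equation}

\noindent{\bf Step 2: The values on the axis.} On $B(z,1)$ we have $\eta\geq e^{a(L^2-2)}-1$. It follows from (\ref{eq: reg 1}), (\ref{eq: Agmon}) and (\ref{eq: tube volume}) that
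$$
v(z)\leq C\|v\|_{L^p(B(z,1))}\leq\frac{Ce^{CL}}{e^{a(L^2-2)}-1}.
$$
We choose $L_0$ so that the right-hand side is at most $1/4$ for $L\geq L_0$. Then $u(\sigma(-T))\leq1/4$ and $u(\sigma(T))\geq3/4$. Thus $u$ increases by at least $1/2$ along a curve of length $2T$. Some point $x_0$ of this curve satisfies $|\nabla u|(x_0)\geq1/(4T)$.
\end{proof}

The gradient of $u$ may be much larger at points near $x_0$ than at $x_0$ itself. We correct this by moving the point, in the manner of Ekeland's variational principle \cite{Ek74}.

\begin{lemma}\label{lem: selection}
There is $L_1=L_1(\Xc,p)$ with the following property. Let $L\geq L_1$, and let $u:B(x_0,L)\to[0,1]$ be $p$-harmonic with $|\nabla u|(x_0)\geq1/(4L^2)$. Put $\delta:=12L^{-1}\log L$. Then there is $y\in B(x_0,L/4)$ such that $|\nabla u|(y)>0$ and
$$
|\nabla u|(x)\leq e^{\delta d(x,y)}\,|\nabla u|(y),\qquad\forall x\in B(y,L/4).
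$$
\end{lemma}

\begin{proof}
Let $L\geq2$. By (\ref{eq: reg 1}) and (\ref{eq: volume}), there is $C_1=C_1(\Xc,p)$ such that $|\nabla u|\leq C_1$ on the compact ball $\overline B(x_0,L/2)$. The function
$$
\Phi(x):=e^{-\delta d(x,x_0)}\,|\nabla u|(x)
$$
is upper semicontinuous, so it attains its maximum over this ball at some point $y$. We have $\Phi(y)\geq\Phi(x_0)\geq1/(4L^2)$, while $\Phi(x)\leq C_1L^{-3}$ whenever $L/4\leq d(x,x_0)\leq L/2$. If $L>4C_1$, this forces $d(y,x_0)<L/4$, and hence $B(y,L/4)\subset B(x_0,L/2)$. For $x\in B(y,L/4)$, the inequality $\Phi(x)\leq\Phi(y)$ then gives
$$
|\nabla u|(x)\leq e^{\delta(d(x,x_0)-d(y,x_0))}\,|\nabla u|(y)\leq e^{\delta d(x,y)}\,|\nabla u|(y).\qedhere
$$
\end{proof}

\section{Proof of the main results}
\subsection{Proof of Theorem A}
After discarding finitely many terms, we can choose integers $L_k\geq3$ with $L_k\to\infty$ and $9L_k^2<\diam X_k$. Put $T_k=L_k^2$. Then $X_k$ contains a minimizing geodesic $\sigma_k:[0,9T_k]\to X_k$ of unit speed. The segments $\sigma_k([0,4T_k])$ and $\sigma_k([5T_k,9T_k])$ lie at distance $T_k>2L_k$ from each other. Their open $L_k$-neighborhoods are therefore disjoint, and each of them is an $L_k$-tube. We name them $\Omega_k$ and $\Omega_k'$ in such a way that $|\Omega_k|\leq|\Omega_k'|$.

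Define $f_k$ by (\ref{eq: f}), let $w_k$ be the solution of $-\Delta_pw_k=f_k$ given by Lemma \ref{lem: Poisson}, and set
$$
G_k:=\sup_{X_k}|\nabla w_k|\in(0,\infty).
$$
After passing to a subsequence, one of the following two cases occurs.

\medskip

\noindent{\bf Case 1: $G_k\to\infty$.} Choose $y_k\in X_k$ with $|\nabla w_k|(y_k)\geq(1-1/k)G_k$, and put $u_k:=w_k/G_k$. Then $|\nabla u_k|\leq1$ on $X_k$ and $|\nabla u_k|(y_k)\to1$. By the homogeneity of the equation,
$$
|\Delta_pu_k|=G_k^{1-p}|f_k|\leq G_k^{1-p}\to0 .
$$
Lemma \ref{lem: limit} gives the conclusion.

\medskip

\noindent{\bf Case 2: $G_k\leq G$ for all $k$.} By Lemma \ref{lem: Poincare}, every $\Omega_k$ satisfies (\ref{eq: Poincare}) with the same constant $P=pG^{p-1}$. For large $k$ we have $L_k\geq\max\{L_0,L_1\}$. Proposition \ref{prop: tube} then provides a $p$-harmonic function $v_k:\Omega_k\to[0,1]$ and a point $x_k$ on the axis with $|\nabla v_k|(x_k)\geq1/(4L_k^2)$.

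Since $B(x_k,L_k)\subset\Omega_k$, Lemma \ref{lem: selection} applies to $v_k$. Let $y_k$ be the point it provides, and put
$$
u_k:=\frac{v_k}{|\nabla v_k|(y_k)} .
$$
These functions satisfy the hypotheses of Lemma \ref{lem: limit}, with zero right-hand side, $r_k=L_k/4$ and $\epsilon_k=12L_k^{-1}\log L_k$. This proves the theorem.

\subsection{Proof of Theorem B}
By cocompactness, $X$ belongs to a class of type (M) or (G). Its diameter is infinite, so Theorem A applies to the constant sequence $X_k=X$. Let $y_k$ and $(Y,y)$ be as in that theorem. Choose automorphisms $\gamma_k$ such that the points $\gamma_ky_k$ stay in a fixed compact set. Along a subsequence they converge to a point $x\in X$. Since $(X,y_k)$ is isomorphic to $(X,\gamma_ky_k)$, the limit $(Y,y)$ is isomorphic to $(X,x)$. The function $u$ of Theorem A is thus a non-constant Lipschitz $p$-harmonic function on $X$.

\subsection{Proof of Corollary C}
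Fix $R$ and $\theta$, and call a point good if it has the property required of $y$. If the statement fails, there are $x_k\in X_k\in\Xc$ such that $\diam X_k\geq k$ and $B(x_k,k)$ contains no good point. Along a subsequence, $(X_k,x_k)$ converges to a space $(X,x)$, which is not compact. By Theorem A there are points $z_j\in X$ such that $(X,z_j)$ converges to a space $(Y,y)$ carrying a $p$-harmonic function $u$ with $\sup|\nabla u|=|\nabla u|(y)=1$.

For each $j$, take $k_j$ so large that $k_j>d(z_j,x)+2$ and that the ball $B(z_j,j)$ embeds in $X_{k_j}$ with an error at most $1/j$. The error is measured in the $C^j$ norm of the metrics, or on the weights. By composition we get embeddings of larger and larger subsets of $Y$ into $X_{k_j}$, along which the metrics or the weights converge to those of $Y$. For large $j$, the image $y_j$ of $y$ lies in $B(x_{k_j},k_j)$.

Let $U:=B(y,R+3)\subset Y$. Let $h_j$ be the function on $U$ which is $p$-harmonic for the structure pulled back from $X_{k_j}$ and satisfies $h_j-u\in W_0^{1,p}(U)$. By Proposition \ref{prop: Dirichlet}, the $h_j$ are bounded in $L^\infty(U)$ and in $W^{1,p}(U)$. By (\ref{eq: reg 1}), a subsequence converges weakly in $W^{1,p}(U)$, and in $C^1$ on $\overline B(y,R+1)$, to a function $h$.

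The local estimate applies on smaller balls as well, so the convergence is $C^1$ on every compact subset of $U$. Hence $h$ is $p$-harmonic in $U$. As $h-u\in W_0^{1,p}(U)$, uniqueness gives $h=u$. For large $j$, the ball $B(y_j,R)$ lies in the image of $\overline B(y,R+1)$. Viewing $h_j$ as a function on this ball, we get
$$
|\nabla h_j|(y_j)\to1,\qquad\limsup_{j}\ \sup_{B(y_j,R)}|\nabla h_j|\leq1 .
$$
So $y_j$ is good for large $j$, which is a contradiction.

\subsection{Proof of Corollary D}
With the induced metrics, all the leaves belong to one class of type (M), and $\diam F=\infty$. Apply Theorem A to $X_k=F$. We may assume that the points $y_k$ converge in the ambient manifold to a point $z\in\overline F$. We use the following theorem of Lessa \cite{Le15}. In a compact foliation, if $y_k\to z$, then any pointed limit of the leaves through $y_k$ is a Riemannian covering of the leaf through $z$, and is itself covered by the holonomy covering of that leaf. The pull-back of $u$ from $Y$ to this holonomy covering is the required function.

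\medskip

We close with three examples, which show that the statements cannot be improved in the most obvious directions.

\begin{examp}\label{ex: sharp}
(i) One cannot avoid passing to a limit in Theorem A. On the half-line $\{0,1,2,\dots\}$, equation (\ref{eq: p graph}) forces $u(1)=u(0)$, and by induction $u$ is constant.

(ii) The uniform bounds on the weights are needed. Give the edge $\{k,k+1\}$ of $\Z$ the weight $2^k$. The equation is invariant under translations, although the weights are not, and its solutions satisfy
$$
u(k+1)-u(k)=c\,2^{-k/(p-1)} .
$$
No non-constant solution is Lipschitz, and the conclusion of Corollary C fails for $R=2$ and $\theta=2^{-1/(p-1)}$. For $p=2$ this is the biased random walk.

(iii) In Theorem B one cannot ask for slower growth. On $\R^n$, rescaling (\ref{eq: reg 1}) shows that every $p$-harmonic function with $|u(x)|=o(|x|)$ is constant.
\end{examp}

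\begin{rmk}
The proof does not tell whether the function in Theorem B can be chosen unbounded. It also uses the homogeneity of $\Delta_p$ in an essential way, so it does not apply to the minimal surface equation.
\end{rmk}

\end{document}
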